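# Simulation of Condensed-Phase Spectroscopy in the Full Hilbert Space with a Polynomial-Time Classical Algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

The optical response of $N$ coupled chromophores in a fluctuating environment involves a Hilbert space of dimension $2^N$, and quantum algorithms have been proposed to avoid truncating it. In this work we prove that a classical computer suffices when the couplings are weak and the environment is slow compared with the optical transition. Let $\Omega$ be the transition energy, $J<\Omega/100$ the total perturbation on one chromophore, $\sigma$ the analyticity time scale of the bath trajectory, and $\tau$ the damping time. We reduce the absorption line shape to an $N$-dimensional differential equation with error $O(NJ\tau e^{-\sigma(\Omega-100J)})$. We construct and solve this equation in polynomial time for any interaction geometry. The method extends to the Liouville pathways of multi-dimensional spectroscopy. Conversely, the same line shape is as hard as universal quantum computation once $J\tau e^{-\sigma\Omega}$ is polynomially large. The two exponents agree up to a relative correction of order $J/\Omega$.

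## I. Introduction

Electronic spectra of molecular aggregates record both the interactions among chromophores and the motion of their surroundings. To interpret them, one commonly evaluates an exciton Hamiltonian along a molecular dynamics (MD) trajectory and Fourier transforms the dipole time correlation function (TCF) [1]. Most calculations keep only single excitations. This omits the interactions that change the number of excitons, whose effect on spectra can be significant [2].

Lee, Hsieh, Zhang and Shi [3] proposed to keep the full Hilbert space of the ab initio exciton model [4] by using an $N$-qubit variational quantum algorithm. They tested it numerically on four chromophores, without a bound on its error or cost. Later quantum algorithms address two-dimensional spectra [5,6] and vibronic aggregates with all excitation manifolds [7].

Rigorous classical results do not cover this problem. For static, weakly interacting spins, the Kirkwood–Thomas ansatz [8] describes the ground state and the one-particle band [9,10]. On graphs of bounded degree it gives a polynomial-time algorithm for the ground-state energy and equal-time correlations [11]. The ansatz is a form of coupled-cluster theory, which has also been formulated for excitons [12]. Existing expansions of real-time dynamics converge for short times [13,14], or for times limited by the inverse interaction strength [15]. Prethermalization and many-body adiabatic theorems [16,17] reach much longer times, but do not supply an algorithm for spectra.

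In this work, we give a classical algorithm with a proven error bound for the full-Hilbert-space problem of Ref. [3]. It requires weak coupling and a slow bath. It allows time-dependent disorder and long-range couplings, and its cost is polynomial in system size, propagation time and inverse accuracy. We extend it to nonlinear spectroscopy, which Ref. [3] left open, and show that the condition on the bath is asymptotically sharp. To our knowledge the algorithmic result is new even for a static Hamiltonian. All results are analytical.

We build on the contraction method of Refs. [9,10], time filters like those of Ref. [18], Bloch's wave operator [19], and random sampling of convergent expansions [14,20,21]. Two further steps give access to long times. We solve the time-dependent cluster equations without any loss of analyticity, and we use unitarity in the full space to prove that the non-Hermitian reduced dynamics is stable.

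Section II defines the problem. Section III constructs the ground state in a moving bath, and Sec. IV derives the effective Hamiltonians. The algorithm is described in Sec. V. The theorems are proved in Sec. VI, and their limitations are discussed in Sec. VII.

## II. Theory of Linear Spectroscopy

Let $\xi_m=|1\rangle\langle0|_m$ excite chromophore $m$, and let $\hat N=\sum_m\xi_m\xi_m^\dagger$. Up to a multiple of the identity, the Hamiltonian of Refs. [3,4] has the form ($\hbar=1$)

$$H(t)=\Omega\hat N+V(t),\qquad V(t)=\sum_\alpha v_\alpha(t)P_\alpha. \tag{1}$$

Each $P_\alpha$ is a Pauli string on one or two sites, and we also write $\alpha$ for its support. Site-energy disorder is included in $V$.

We assume that each $v_\alpha$ is real on the real axis and analytic in the strip $|\mathrm{Im}\,t|<\sigma$. In this strip it obeys a known bound $|v_\alpha|\le\bar v_\alpha$, with

$$\sum_{\alpha\ni m}\bar v_\alpha\le J\qquad\text{for every }m. \tag{2}$$

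No geometry is assumed. The Hermitian dipole operator $\mu(t)$ is a combination of the identity and single-site Pauli matrices. Its coefficients are analytic in the same strip, and we normalize their bounds to sum to one.

With $U(t,t')$ the propagator of $H$, the TCF and the damped line shape of one trajectory are

$$C(t)=\langle G|U(0,t)\mu(t)U(t,0)\mu(0)|G\rangle,\qquad I(\omega)=\frac1\tau\mathrm{Re}\int_0^\infty e^{i\omega t-t/\tau}C(t)\,dt. \tag{3}$$

Ref. [3] takes $|G\rangle$ to be invariant under $U$, in which case $C(t)$ is the TCF used there. In a moving bath, we take $|G\rangle$ to be the ground state that follows the bath, known as the superadiabatic ground state [17,22]. It is constructed in Sec. III. It is the exact ground state when $H$ is static, and it is the state reached when the interactions are switched on smoothly.

Since $|I|\le1$, the bath average to accuracy $\delta$ requires $O(\delta^{-2})$ independent trajectories. We therefore consider one trajectory.

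## III. Computing Correlation Functions with a Coupled-Cluster Ansatz

For a set of sites $S$, put $\xi_S=\prod_{m\in S}\xi_m$. The excitation operators $x=\sum_Sx_S\xi_S$ commute with each other. We identify $x$ with the vector $x|0\rangle$, where $|0\rangle$ has no excitations. For example, $\hat Nx$ has coefficients $|S|x_S$.

Let $x^{(m)}$ consist of the terms with $m\in S$. With $b=1.1$, define

$$\|x\|_b=\sum_Sb^{|S|}|x_S|,\qquad \|x\|_{\rm loc}=\max_m\|x^{(m)}\|_b.$$

The norm $\|\cdot\|_b$ is submultiplicative and dominates the Hilbert-space operator norm $\|\cdot\|$. For linear maps it denotes the induced norm, which is the largest weighted column sum. Thus $\|P_\alpha\|_b\le b^2$ and $\|\xi_m^\dagger\|_b=1/b$. When a time-dependent object appears in these weighted norms without a time argument, each entry's modulus is replaced by its supremum over the strip.

Throughout, $w$ is a parameter with $100J\le w<\Omega$, and

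$$\varepsilon=e^{-\sigma(\Omega-w)}.$$

### A. Time Filter

**Lemma 1.** For each integer $q\ne0$ there are convolution operators $\mathcal K_q$ and $\mathcal R_q$ with

$$(i\partial_t-q\Omega)\mathcal K_qf=f-\mathcal R_qf. \tag{4}$$

If $f$ is analytic and $|f|\le1$ in the strip, then $\mathcal K_qf$ is analytic and bounded by $3/(|q|w)$ in the same strip. On the real axis, $|\mathcal R_qf|\le\varepsilon$.

*Proof.* The function $\phi(t)=\frac3{8\pi}[\sin(t/4)/(t/4)]^4$ is entire of exponential type 1. It satisfies $\int\phi=1$ and $\int|t|\phi=12\ln2/\pi<3$. Put $\phi_q(t)=|q|w\,\phi(|q|wt)$ and take the kernels

$$K_q(t)=-ie^{-iq\Omega t}\Big[\mathbf 1_{t>0}-\int_{-\infty}^t\phi_q\Big],\qquad R_q(t)=e^{-iq\Omega t}\phi_q(t).$$

Differentiation gives Eq. (4). Convolution along horizontal lines preserves analyticity, and $\int|K_q|=\int|t|\phi_q<3/(|q|w)$.

In $\int R_q(t')f(t-t')dt'$, shift the contour toward $\mathrm{Im}\,t'=-\sigma\,\mathrm{sgn}\,q$. The exponential contributes $e^{-|q|\Omega\sigma}$. The Plancherel–Pólya inequality [23] states that an integrable entire function of type $a$ has $L^1$ norm on the line $\mathrm{Im}\,t=y$ at most $e^{a|y|}$ times its norm on the real axis. Hence $\phi_q$ contributes at most $e^{|q|w\sigma}$. ∎

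### B. Ground State in a Moving Bath

For an excitation operator $T$ without a constant term, let $F(T)=e^{-T}Ve^T|0\rangle$.

**Lemma 2.** The equations

$$T_S=\mathcal K_{|S|}F_S(T),\qquad S\ne\emptyset, \tag{5}$$

have a unique solution with $\|\hat NT\|_{\rm loc}\le0.06$. Iteration from zero converges to it geometrically, and $\|F\|_{\rm loc}\le2J$.

*Proof.* Put $r=\|\hat NT\|_{\rm loc}$. Let $T_\alpha$ consist of the terms of $T$ that meet $\alpha$, so that $\|T_\alpha\|_b\le2r$ and $T_\alpha^3=0$. The other terms commute with $P_\alpha$. Therefore

$$\bar P_\alpha:=e^{-T}P_\alpha e^T=e^{-T_\alpha}P_\alpha e^{T_\alpha},\qquad\|\bar P_\alpha\|_b\le b^2e^{4r}. \tag{6}$$

Fix $m$. The strings with $m\in\alpha$ contribute at most $Jb^2e^{4r}$ to $\|F^{(m)}\|_b$.

For $m\notin\alpha$, write $T_\alpha=T'+T_\alpha^{(m)}$. Since $\xi_m^2=0$, the part of $\bar P_\alpha|0\rangle$ containing $m$ is

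$$[e^{-T'}P_\alpha e^{T'},\,T_\alpha^{(m)}]\,|0\rangle. \tag{7}$$

The strings meeting a set $S$ have total weight at most $J|S|$, so $\sum_\alpha\bar v_\alpha\|T_\alpha^{(m)}\|_b\le Jr$. Adding the two cases gives

$$\|F\|_{\rm loc}\le\Phi(r):=Jb^2e^{4r}(1+2r). \tag{8}$$

The map $F$ is polynomial. The same estimates bound each of its multilinear terms, with different arguments in different slots, by the corresponding Taylor coefficient of $\Phi$. Its Lipschitz constant on the ball of radius $r$ is thus at most $\Phi'(r)$.

Now $\Phi(0.06)<2J$ and $\Phi'(0.06)<10J$. By Lemma 1, the right side of Eq. (5) maps the ball of radius $0.06$ into itself, with contraction constant at most $30J/w\le0.3$. ∎

Define $G(t)=\gamma(t)e^{T(t)}|0\rangle$, where $i\dot\gamma=F_\emptyset\gamma$ and $\|G(0)\|=1$. The reference state in Eq. (3) is $|G\rangle=G(0)$. Since $e^{-T}\hat Ne^T|0\rangle=\hat NT$, Eqs. (4) and (5) give

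$$(i\partial_t-H)G=-\rho G,\qquad\rho=\sum_{S\ne\emptyset}\xi_S\,\mathcal R_{|S|}F_S,\qquad\|\rho(t)\|\le2NJ\varepsilon. \tag{9}$$

To identify this state physically, suppose that $|v_\alpha(t)|\le\eta\bar v_\alpha$ for real $t$ with $|t-t_0|\le L$. The map $F$ is linear in $V$, and $\int_{|t|>L}|K_q|=O(w^{-3}L^{-2})$. Splitting the convolution in Eq. (5) at $L$ gives

$$\|T(t_0)\|_b=O\big(N[\eta+(wL)^{-2}]\big). \tag{10}$$

Thus $G(t_0)$ is nearly proportional to $|0\rangle$ before the interactions are switched on. By Eq. (9), that state then evolves into $|G\rangle$, up to a phase and a further error $O(NJ\varepsilon|t_0|)$.

### C. Expectation Values

At a fixed real time, let $\ell(x)=\langle G|x|G\rangle/\langle G|G\rangle$. The operator

$$A_m=e^T\xi_m^\dagger e^{-T}=(1+T^{(m)})\xi_m^\dagger(1-T^{(m)})$$

annihilates $G$ and has $\|A_m\|\le2$. Similarly, $\|e^{-T}\xi_m^\dagger e^T\|_b\le1.06^2/b<b$. Taking products gives, for every excitation operator $x$,

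$$\|e^{-T}x^\dagger e^T\|_b\le\|x\|_b. \tag{11}$$

Put $\Theta_m=e^{-T}T^{(m)\dagger}e^T$. Define a linear map $M$ by $M1=0$ and

$$M\xi_S=[\xi_m-(1-\Theta_m)\xi_m(1+\Theta_m)]\,\xi_{S\setminus m},\qquad m=\min S.$$

Equation (11) gives $\|\Theta_m\|_b\le0.06$, so $\|M\|_b<1/8$. The second operator in the bracket is $e^{-T}A_m^\dagger e^T$. It contributes nothing to $\ell$, because $\langle G|A_m^\dagger=0$. Hence $\ell(x)=x_\emptyset+\ell(Mx)$, and

$$\ell(x)=\sum_{n\ge0}(M^nx)_\emptyset. \tag{12}$$

## IV. Effective Hamiltonians for Multichromophoric Systems

### A. Hamiltonian in the Full Hilbert Space

As in equation-of-motion coupled-cluster theory [24], every state can be written uniquely as $xG$. From Eq. (9),

$$(i\partial_t-H)(xG)=(i\dot x-\mathcal Lx)G-\rho xG,\qquad\mathcal L=\Omega\hat N+W, \tag{13}$$

where $Wx=\sum_\alpha v_\alpha[\bar P_\alpha,x]|0\rangle$. Only strings meeting $S$ contribute to $W\xi_S$. Equation (6) and $2b^2e^{0.24}<4$ therefore give

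$$\|Wx\|_b\le4J\|\hat Nx\|_b. \tag{14}$$

If $H$ is static, $T$ is constant and we may let $\sigma\to\infty$, so $\rho=0$. Then $G$ is an eigenvector with some energy $E_G$, and $\mathcal L$ is similar to $H-E_G$. By Gershgorin's theorem, every eigenvalue of $\mathcal L$ lies within $4jJ$ of $j\Omega$ for some integer $j\ge0$. None is negative, so $G$ is the ground state.

### B. Dressed Frenkel Hamiltonian

Fix $k\ge1$, and let $\Pi$ project onto the sets with $|S|=k$. Implied constants may depend on $k$. We require

$$w\ge w_k:=\max(100,36\beta_k)\,kJ,\qquad\beta_k=\max_{j\ge1}\binom{k+j}{k}\frac1{jb^j}.$$

In particular, $w_1=100J$.

We seek a wave operator $B=\Pi+D$ with $D=(1-\Pi)D\Pi$. Let $\mathcal K$ and $\mathcal R$ act on the coefficient of $\xi_S$, for $|S|\ne k$, as $\mathcal K_{|S|-k}$ and $\mathcal R_{|S|-k}$.

**Lemma 3.** Iteration of $D=\mathcal K[(1-B)WB]$ from zero converges geometrically to a solution with $d:=\|(\hat N-k)D\|_b\le18kJ/w$. Put $h=\Pi WB$. For any amplitudes $c(t)=\Pi c(t)$,

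$$(i\partial_t-\mathcal L)(Bc)=B(i\partial_t-k\Omega-h)c-\rho_kc,\qquad\|\rho_k(t)\|_b\le6kJ\varepsilon. \tag{15}$$

*Proof.* For $|S|\ne k$ we have $|S|\le(k+1)\big||S|-k\big|$. On the stated ball $d\le0.18$, so

$$\|1-B\|_b\le1,\qquad\|WB\|_b\le4J[k+(k+1)d]\le6kJ.$$

By Lemma 1 the iteration preserves the ball. Its Lipschitz constant is at most $(3J/w)[6k+4(k+1)]\le0.42$. Finally, $WB-Bh=(1-B)WB$, so Eq. (4) gives Eq. (15) with $\rho_k=\mathcal R[(1-B)WB]$. ∎

For $k=1$, the matrix $\Omega+h$ has the size of the Frenkel Hamiltonian but includes virtual excitations to all orders. It is not Hermitian, and a direct estimate would allow errors to grow as $e^{6Jt}$. The next lemma excludes this growth.

**Lemma 4.** There is a rate $\lambda_k=O(N^kJ\varepsilon)$ such that the following holds whenever $\lambda_kt_*\le1$. If $i\dot c=(k\Omega+h)c$ and $\psi=(Bc)G$, then for all $t,t'\in[0,t_*]$,

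$$\|\psi(t)-U(t,t')\psi(t')\|\le e\lambda_k|t-t'|\,\|\psi(t')\|,\qquad\|c(t)\|_1\le O(N^k)\|c(t')\|_1. \tag{16}$$

*Proof.* Put $x=Bc$ and $A_S=\prod_{m\in S}A_m$. For $|S|=k$,

$$A_S\psi=\Big(c_S+\sum_{S'\supsetneq S}x_{S'}\xi_{S'\setminus S}\Big)G.$$

Summed over $S$, the coefficients in the second term have total modulus

$$\sum_{|S'|>k}\binom{|S'|}{k}|x_{S'}|\le\beta_kd\,\|c\|_1\le\tfrac12\|c\|_1.$$

There are at most $N^k$ sets $S$, and $\|A_S\|\le2^k$. Together with $\|B\|_b\le2$, this gives

$$\frac{\|c\|_1\|G\|}{2(2N)^k}\le\|\psi\|\le2b^k\|c\|_1\|G\|. \tag{17}$$

By Eqs. (13) and (15), $(i\partial_t-H)\psi=-(\rho_kc)G-\rho\psi$. By Eq. (17), its norm is at most $\lambda_k\|\psi\|$, with $2NJ\varepsilon\le\lambda_k=O(N^kJ\varepsilon)$.

Since $H$ is Hermitian, $\|\psi\|$ and $\|G\|$ change by at most a factor $e$ on the interval. Duhamel's formula now gives the first inequality in Eq. (16), and Eq. (17) gives the second. ∎

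### C. Reduced Equation for the Line Shape

The dipole also connects $G$ to states outside the one-exciton band, and their Lorentzian tails enter Eq. (3). We include them through one more filtered equation.

Take $k=1$ and $w=100J$, and consider the window

$$|\omega-\Omega|+1/\tau\le10J. \tag{18}$$

For comparison, the eigenvalues of $\Omega+h$ lie within $6J$ of $\Omega$. Put $z=\omega-i/\tau$, $\zeta=z-\Omega$, $\bar\mu=e^{-T}\mu e^T$ and $s=\bar\mu|0\rangle$. Then $\mu G=sG$ and $\|s\|_b\le2$. Define $y$, with $\Pi y=0$, and $u$ by

$$y=\mathcal K[(1-B)(s+Wy)-\zeta y],\qquad u=\Pi(s+Wy). \tag{19}$$

In the norm $\|(\hat N-1)y\|_b$, the first equation is a contraction with constant at most $3(8J+10J)/w=0.54$. Its solution has norm $O(1/J)$, and $\|u\|_b=O(1)$. The reduced equation is

$$i\dot c=(h-\zeta)c+u,\qquad c(t_*)=0,\qquad c\in\mathbb C^N. \tag{20}$$

**Lemma 5.** If $\lambda_1t_*\le1$, then

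$$I(\omega)=\frac1\tau\mathrm{Im}\,\ell\big(\bar\mu(y+Bc)\big)\Big|_{t=0}+O\big(NJ\tau\varepsilon+e^{-t_*/\tau}\big). \tag{21}$$

*Proof.* Equations (4) and (19) give $(i\partial_t+z-\mathcal L)y=s-Bu-\rho_y$, where $\|\rho_y(t)\|_b=O(\varepsilon)$. For $x=y+Bc$, Eqs. (13), (15) and (20) then give

$$(i\partial_t+z-H)(xG)=\mu G-E,\qquad E=(\rho_y+\rho_1c+\rho x)G.$$

Let $g$ be the propagator of $h$. The solution of Eq. (20) is

$$c(t)=i\int_t^{t_*}e^{-i\zeta(t'-t)}g(t,t')u(t')\,dt'.$$

The exponential has modulus $e^{-(t'-t)/\tau}$. Applying Lemma 4 inside the integral gives $\|c\|_1=O(N\tau)$ and $\|(Bc)G\|=O(\tau)$. Since $J\tau\ge0.1$, it follows that $\|xG\|=O(\tau)$ and $\|E\|=O(NJ\tau\varepsilon)$.

Now integrate the identity

$$\frac d{dt}\big[e^{-izt}U(0,t)xG\big]=-ie^{-izt}U(0,t)(\mu G-E).$$

The result is

$$\frac1\tau\int_0^{t_*}e^{-izt}U(0,t)\mu(t)G(t)\,dt=-\frac i\tau x(0)G(0)+O\big(NJ\tau\varepsilon+e^{-t_*/\tau}\big).$$

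By Eq. (9), replacing $G(t)$ with $U(t,0)G(0)$ costs $O(NJ\tau\varepsilon)$. Extending the integral to infinity then costs at most $e^{-t_*/\tau}$. Multiplying by $\langle G|\mu(0)$ gives the complex conjugate of the integral in Eq. (3). Taking real parts proves Eq. (21). ∎

## V. Computational Details

We count arithmetic operations, draws from explicit one-dimensional distributions, and evaluations of the coefficients of $H$ and $\mu$ at real times. The objects $T$, $B$ and $y$ have exponentially many entries, so we sample them instead of storing them.

**Lemma 6.** At any real time, each of the following can be estimated to accuracy $\eta$, with failure probability $\eta$, in time $\mathrm{poly}(N,1/\eta)$:

- an entry of $h/J$ or $u$;
- $\ell(\bar\mu y)$ or $\ell(\bar\mu B\xi_S)$;
- a matrix element of $1$ or $\mu$ between states $(B\xi_S)G/\|G\|$ of two fixed exciton manifolds.

The proof is in Sec. S1 of the Supplementary Materials. The algorithm for the absorption spectrum has three steps:

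1. Estimate $h$ and $u$ on a uniform grid in $[0,t_*]$.
2. Solve Eq. (20) backward with these piecewise constant coefficients.
3. Estimate $\ell(\bar\mu y)$ and the $N$ numbers $\ell(\bar\mu B\xi_m)$ at $t=0$, and evaluate Eq. (21).

Cauchy's estimate bounds the time derivatives of $h/J$ and $u$ by $O(1/\sigma)$. By Eq. (16) and Duhamel's formula, an error $\eta J$ in $h$, in the induced 1-norm, changes its propagator by $O(N^{2k}\eta Jt_*)$ whenever this quantity is small. Errors in $u$ enter linearly. For $\sigma\Omega\ge1$, it therefore suffices to take the number of grid points and the inverse sampling accuracy polynomial in $N^k$, $\Omega t_*$ and $1/\delta$.

## VI. Results and Discussions

### A. Absorption Spectra in the Full Hilbert Space

**Theorem 1.** There is an absolute constant $c_0>0$ with the following property. Assume Eqs. (2) and (18), $\Omega>100J$, $0<\delta<1$, and

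$$NJ\tau\,e^{-\sigma(\Omega-100J)}\le c_0\delta. \tag{22}$$

Then a randomized classical algorithm computes $I(\omega)$ within $\delta$, with probability at least $0.99$, in time $\mathrm{poly}(N,\Omega\tau,1/\delta)$. For a static Hamiltonian and dipole, Eq. (22) is not needed.

*Proof.* Choose $t_*=\tau\ln(1/c_0\delta)$. For small $c_0$, Eq. (22) implies $\lambda_1t_*\le1$ and $\sigma\Omega\ge1$. The error in Lemma 5 is $O(c_0\delta)$, which is at most $\delta/2$. The algorithm of Sec. V evaluates the main term within $\delta/2$, using a union bound over its estimates. In the static case, $\sigma$ may be arbitrarily large. ∎

The ratio $J/\Omega$ can stay fixed as $N$ grows. The ground state then generally contains a number of virtual excitations proportional to $N$, and the algorithm accounts for all of them. The bath parameter $\sigma\Omega$ needs to grow only as $\ln(NJ\tau/\delta)$. Motional narrowing is retained, because $h(t)$ follows the whole trajectory.

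### B. Nonlinear Spectra

Let $\mathcal P_k(t)$ be the orthogonal projector onto the dressed $k$-exciton states $(Bc)G$, and let $\mathcal P_0(t)$ project onto $G(t)$. For static $H$, Eq. (15) and the Gershgorin bound show that these are the exact spectral projectors of the exciton bands.

Nonlinear signals in the rotating-wave approximation are sums of Liouville pathways [1]. With $\mu_j=\mathcal P_{k_j}(t_j)\mu(t_j)$ and $k_p=0$, a pathway is

$$R=\langle G|U(0,t_p)\,\mu_p\,U(t_p,t_{p-1})\cdots U(t_2,t_1)\,\mu_1\,U(t_1,0)|G\rangle.$$

The times lie in $[0,t_*]$ and may occur in any order. Two-dimensional spectra require $p=4$ and $k_j\le2$.

**Theorem 2.** Fix $p$ and $k\ge\max(1,k_1,\dots,k_p)$, and take $w=w_k<\Omega$ and $Jt_*\ge1$. Suppose that $N^kJt_*e^{-\sigma(\Omega-w_k)}\le c\,\delta$, where $0<\delta<1$ and $c>0$ is a sufficiently small constant depending on $k$ and $p$. Then $R$ can be computed within $\delta$ in randomized time $\mathrm{poly}(N,\Omega t_*,1/\delta)$.

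*Proof.* Represent each intermediate state as $(Bc)G$. By Lemma 4, each propagation can be replaced by the reduced dynamics at error $O(N^kJt_*\varepsilon)$. Since $\|\mu_j\|\le1$, the total error has the same order.

The operator $\mu_j$ acts on amplitudes as $\Gamma^{-1}Y$. Here $\Gamma$ is the Gram matrix of the states $(B\xi_S)G/\|G\|$ in the new manifold, and $Y$ contains the dipole matrix elements between the two manifolds. Lemma 6 supplies both. Equation (17) gives $\|\Gamma^{-1}\|=O(N^{2k})$, so inverse-polynomial accuracy suffices. The reduced dynamics is integrated as in Sec. V. ∎

### C. Threshold for Quantum Advantage

A trajectory obeying Eq. (2) may contain a component of amplitude about $Je^{-\sigma\Omega}$ at the optical frequency. Given enough time, this component can drive arbitrary quantum gates.

**Theorem 3.** There is an absolute constant $A$ with the following property. Take any $\sigma>0$, any $\Omega>100J$, and any $n$-gate circuit of the universal form specified in Sec. S2, with output observable $Z_1$. One can efficiently construct a nearest-neighbor chain of $N\le n+1$ chromophores obeying Eq. (2), with only $X$, $Z$ and $ZZ$ terms, such that

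$$|I(\Omega)-\langle Z_1\rangle|\le\tfrac1{20}\qquad\text{whenever}\qquad J\tau e^{-\sigma\Omega}\ge(An)^3.$$

The proof is in Sec. S2. Deciding whether $\langle Z_1\rangle\ge1/3$ or $\langle Z_1\rangle\le-1/3$ is complete for BQP, the class of problems efficiently solvable on a quantum computer.

To compare the two regimes, fix $J/\Omega$ and $0<\kappa<1$. Consider instances with large $J\tau$ and with $N,1/\delta\le(J\tau)^\kappa$. Theorem 1, and Theorem 3 with $(J\tau)^\kappa=(An)^3$, give

| Bath time scale | Complexity of $I(\omega)$ |
|---|---|
| $\sigma(\Omega-100J)\ge(1+3\kappa)\ln(J\tau)$ | classical polynomial time |
| $\sigma\Omega\le(1-\kappa)\ln(J\tau)$ | BQP-hard |

As $\kappa$ and $J/\Omega$ tend to zero, both boundaries approach $\sigma\Omega=\ln(J\tau)$. The leading exponent $\sigma\Omega$ in Eq. (22) therefore cannot be increased by any constant factor, unless all quantum computations can be simulated efficiently. A transition at exponentially long times is also known for many-body localized systems [25].

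## VII. Conclusions and Outlook

For weakly coupled chromophores in a slow classical bath, the full-Hilbert-space spectrum targeted by the quantum algorithm of Ref. [3] can be computed classically in polynomial time with controlled error. The same holds for Liouville pathways of any fixed order. In this regime the dimension $2^N$ offers no superpolynomial quantum speedup. Beyond an asymptotically sharp threshold, the problem becomes BQP-hard.

The results have several limits. The constant 100 is not optimized. For bithiophene, with $\Omega\approx4.5$ eV, it requires $J<45$ meV, and we do not claim that the clusters of Ref. [3] satisfy this. The polynomial running time is also not optimized, and the algorithm has not been tested numerically. The hardness result concerns engineered trajectories and says nothing about typical MD data. We have not treated a sudden start from the instantaneous ground state of a moving bath, which can create real excitons.

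Strong coupling, finite exciton density and quantized vibrations [7] also lie outside our theorems. They remain candidates for quantum advantage in condensed-phase spectroscopy.

## Supplementary Materials

### S1. Sampling the Cluster Equations

We prove Lemma 6. Replace $T$, $D$ and $y$ successively by their $n$th iterates, and truncate Eq. (12) after $n$ terms. All norm bounds above hold for the iterates. The maps are contractions and depend on the preceding objects with at most polynomial Lipschitz constants. Thus $n=O(\log(N/\eta))$ gives a bias below $\eta/2$.

A *sampler* for $x(t)$ returns zero or a single term $a(t)\xi_S$, with mean $x(t)$. The coefficient $a(t)$ is a constant times a product of time-shifted input coefficients, each divided by its known bound. The *size* of the sampler is a bound on the norm of every possible output. A sampler for a linear map is a sampler for each column. We use three rules.

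- **Sums.** Choose a summand with probability proportional to its size, and divide its output by that probability. Sizes add.
- **Products and compositions.** Use independent calls. Sizes multiply.
- **Filters.** First draw $a(t)\xi_S$, which fixes $q$. Then draw $t'$ with density $|K_q|/\int|K_q|$. Return $a(t-t')\xi_S$ multiplied by $\int|K_q|$ and the phase of $K_q(t')$. The output's norm is multiplied by at most $3/(|q|w)$.

Suppose that each $T^{(m)}$ has a sampler of size $r=0.06$ in the norm $\|\hat N\cdot\|_b$. For $\alpha=\{i,j\}$, we sample $T_\alpha$ as $T^{(i)}$ plus the terms of $T^{(j)}$ that avoid $i$. This has size $2r$. Since $T_\alpha^3=0$, Eq. (6) gives a sampler for $\bar P_\alpha$ of size $b^2e^{4r}$ that makes at most four calls.

To sample $F^{(m)}$, we follow the two cases of Lemma 2.

- For $m\in\alpha$, use the sum rule and replace outputs that do not contain $m$ by zero.
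- For $m\notin\alpha$, first draw a term of $T^{(m)}$, with set $S$. Choose a string $\alpha$ that meets $S$ and avoids $m$ with probability $\bar v_\alpha/(J|S|)$, returning zero with the remaining probability. Sample Eq. (7) with this term in place of $T_\alpha^{(m)}$, and multiply by $J|S|v_\alpha/\bar v_\alpha$.

The two sizes add to $\Phi(r)$. The filter rule then gives a sampler for the next iterate, again of size $0.06$, using at most five calls to the previous one.

For $W\xi_S$, choose a string meeting $S$ with probability $\bar v_\alpha/(J|S|)$ and sample the commutator. This has the size in Eq. (14). The bounds on the iterates of $D$ and $y$, on $\bar\mu$ and $M$, and in Eq. (11) use only sums, products and filters. They therefore hold as bounds on sampler sizes.

The matrix elements in the lemma are $\ell(e^{-T}x^\dagger e^T\bar\mu^{\,j}x')$, with $j=0,1$ and with $x,x'$ columns of wave operators. Every requested quantity thus has an estimator of modulus $O(1)$. One sample costs $2^{O(n)}\mathrm{poly}(N)=\mathrm{poly}(N,1/\eta)$. By Hoeffding's inequality, $O(\eta^{-2}\log(2/\eta))$ samples suffice. ∎

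The tail bound on $K_q$ also shows that, with high probability, only a trajectory of polynomial length is queried.

### S2. Mapping Quantum Circuits to Exciton Hamiltonians

We prove Theorem 3. The gates $e^{-i\theta_jP_j}$, with $|\theta_j|\le\pi$ and $P_j\in\{X_m,Z_m,Z_mZ_{m+1}\}$, are universal on a chain. Add a probe site $0$ next to the output site $1$, and end the circuit with a controlled-$Z$ gate between them. Up to a phase, this gate is a product of $Z$ and $ZZ$ rotations. Let $n$ count all gates, padded with identities so that $N\le n+1$. Take $\mu=X_0$.

Put $\Delta=Ane^{\sigma\Omega}/J$ and $L=An\Delta$, and define the pulses

$$g_j(t)=\frac{\theta_j}{\sqrt\pi\,\Delta}e^{-(t-2jL)^2/\Delta^2}.$$

A diagonal gate contributes $g_j(t)P_j$ to $V$. An $X$ gate contributes $2g_j(t)\cos(\Omega t)X_m$.

Since $\Delta\ge\sigma$ and the pulses are well separated, each Pauli coefficient is $O(e^{\sigma\Omega}/\Delta)$ in the strip. For large $A$ we may take $\bar v_\alpha=J/4$. Each site belongs to at most four strings, so Eq. (2) holds. Equation (10), with $t_0=0$ and $\eta=O(e^{-A^2n^2})$, shows that $|G\rangle$ is within $O(1/A)$ of $|0\rangle$ up to a phase.

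Pass to the frame rotating with $\Omega\hat N$. Restricting each pulse to its window $|t-2jL|\le L$ changes the propagator by $O(ne^{-A^2n^2})$. An $X$ pulse becomes

$$g_jX_m+g_j\big(e^{2i\Omega t}\xi_m+\text{h.c.}\big).$$

For two Hamiltonians, integration by parts gives [26]

$$\|U_1-U_2\|\le\sup_t\Big\|\int^t(H_1-H_2)\Big\|\,\Big(1+\int\|H_1\|+\int\|H_2\|\Big).$$

The integral of the oscillating term is $O(1/\Omega\Delta)$, and $\int|g_j|\le\pi$. Dropping these terms in all $n$ windows therefore costs $O(n/\Omega\Delta)=O(1/A)$. For all $t\ge t_c=(2n+1)L$, the rotating-frame propagator is within $O(1/A)$ of the circuit.

Let $|\chi\rangle$ be the state of the computational sites before the controlled-$Z$ gate. The circuit maps $|0\rangle$ to $|0\rangle_0|\chi\rangle$, and it maps $X_0|0\rangle$ to $|1\rangle_0Z_1|\chi\rangle$. Hence

$$C(t)=e^{-i\Omega t}\langle\chi|Z_1|\chi\rangle+O(1/A),\qquad t\ge t_c.$$

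Earlier times contribute $O(t_c/\tau)$ to Eq. (3), and the hypothesis gives $t_c/\tau\le3/A$. Thus $I(\Omega)=\langle Z_1\rangle+O(1/A)$, and a sufficiently large $A$ proves the theorem. ∎

## References

1. S. Mukamel, *Principles of Nonlinear Optical Spectroscopy* (Oxford University Press, 1995).
2. M. Anzola, F. Di Maiolo and A. Painelli, Phys. Chem. Chem. Phys. **21**, 19816 (2019).
3. C.-K. Lee, C.-Y. Hsieh, S. Zhang and L. Shi, arXiv:2106.10767.
4. R. M. Parrish, E. G. Hohenstein, P. L. McMahon and T. J. Martínez, Phys. Rev. Lett. **122**, 230401 (2019).
5. F. Gallina, M. Bruschi, R. Cacciari and B. Fresch, arXiv:2409.05548.
6. J. D. Guimarães, J. Lim, M. I. Vasilevskiy, S. F. Huelga and M. B. Plenio, arXiv:2411.16290.
7. F. Sun, R. A. Lang, A. Ramôa, M. Pocrnic and D. Motlagh, arXiv:2612.19270.
8. J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).
9. N. Datta and T. Kennedy, arXiv:cond-mat/0104199.
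10. D. A. Yarotsky, arXiv:math-ph/0411042.
11. S. Bravyi, D. DiVincenzo and D. Loss, arXiv:0707.1894.
12. Y. Liu and A. D. Dutoi, arXiv:1709.01966.
13. D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).
14. J. Huang, C. Wang and Y. Wu, arXiv:2612.26973.
15. C. Zhao, I. Marvian and Y. Tong, arXiv:2608.19448.
16. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
17. S. Bachmann, M. Maier and A. Young, arXiv:2612.35653.
18. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).
19. C. Bloch, Nucl. Phys. **6**, 329 (1958).
20. H. Chen *et al.*, arXiv:2512.12010.
21. J. Sánchez-Segovia and Á. M. Alhambra, arXiv:2610.03893.
22. G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
23. R. P. Boas, *Entire Functions* (Academic Press, 1954), Sec. 6.7.
24. J. F. Stanton and R. J. Bartlett, J. Chem. Phys. **98**, 7029 (1993).
25. A. Ehrenberg, A. Deshpande, C. L. Baldwin, D. A. Abanin and A. V. Gorshkov, arXiv:2205.12967.
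26. D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa, Quantum **6**, 737 (2022).
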